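\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\m}{\mathsf m}
\newcommand{\bv}{\mathbf v}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\pmax}{p_{\max}}

\title[Strict convexity and localization for the L\'evy SHE]{The stochastic heat equation with multiplicative L\'evy noise: strict convexity of the Lyapunov exponents and localization in a single ball}
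\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger, Chong and Lacoin constructed the solution of $\partial_tu=\frac12\Delta u+\beta u\xi$ for a L\'evy white noise $\xi$ with positive jumps, and proved that it is strongly intermittent when $\xi$ has a finite mean. We replace the finite mean by a moment of any positive order, and prove that the moment Lyapunov exponent is strictly convex on its whole domain, for all $d\ge1$ and $\beta>0$. The moments themselves are exponential in time up to bounded factors. Under the same assumption we prove that, uniformly in time, the solution started from a Dirac mass keeps almost all of its mass in one ball of bounded radius. For these noises, this settles the localization conjecture of Berger, Chong and Lacoin and answers their question on the number of balls.
\end{abstract}

\maketitle
\tableofcontents

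\section{Introduction}

This paper concerns the large-time behavior of the stochastic heat equation (SHE)
\begin{equation}\label{she}
\partial_tu=\tfrac12\Delta u+\beta u\xi,\qquad u(0,\cdot)=\delta_0,
\end{equation}
on $\R^d$, where $\beta>0$ and $\xi$ is a space-time L\'evy white noise with positive jumps and no Gaussian part. We first recall the construction of the solution and the known results on intermittency and localization.

\subsection{The noise and the solution}
Let $\lambda\ne0$ be a measure on $(0,\infty)$. Let $\omega$ be a Poisson process on $\R\times\R^d\times(0,\infty)$ with intensity $\dd t\,\dd x\,\lambda(\dd z)$, and let $\cF_t$ be generated by its atoms with time in $[0,t]$. We write $\E_<$ for the average over the atoms with $z<1$ only. Throughout, we assume the small-jump condition of \cite{BCL},
\begin{equation}\label{small}
\int_{(0,1)}z^2\,\lambda(\dd z)<\infty\ \text{ if }d=1,\qquad
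\int_{(0,1)}z^{1+\frac2d}|\log z|\,\lambda(\dd z)<\infty\ \text{ if }d\ge2,
\end{equation}
and that the large jumps have some positive moment:
\begin{equation}\label{large}
\pmax:=\sup\Big\{p<1+\tfrac2d:\ \int_{[1,\infty)}z^p\,\lambda(\dd z)<\infty\Big\}>0 .
\end{equation}
The mean $\mu:=\int_{[1,\infty)}z\,\lambda(\dd z)$ may be infinite. All $\alpha$-stable noises with $0<\alpha<\min(2,1+\frac2d)$ are included.

Let $\rho(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ and $\kappa_a=\int_{[a,1)}z\,\lambda(\dd z)$. For $a\in(0,1]$ set
\begin{equation}\label{chain}
Z^a_{s,t}(x,y):=e^{-\beta\kappa_a(t-s)}\sum\ \prod_{i=1}^k\beta z_i\prod_{i=1}^{k+1}\rho(t_i-t_{i-1},x_i-x_{i-1}).
\end{equation}
The sum is over all $k\ge0$ and all chains of atoms $(t_i,x_i,z_i)_{i=1}^k$ with $s<t_1<\dots<t_k<t$ and $z_i\ge a$. Here $(t_0,x_0)=(s,x)$ and $(t_{k+1},x_{k+1})=(t,y)$. When $s=0$ we drop it from the notation. We use the following results, which build on \cite{BL}.

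\begin{thmA}[{\cite[Theorems 2.1 and 2.10, Proposition 2.8, Corollary 6.5, Lemma 8.1]{BCL}}]\label{A}
\leavevmode
\begin{enumerate}
\item[(i)] As $a\downarrow0$, $Z^a_{s,t}(x,y)$ converges almost surely, and in $L^1$ for $\E_<$, to a limit $Z_{s,t}(x,y)\in(0,\infty)$.
\item[(ii)] For $r\in(1,1+\frac2d)$ there are $C$ and $\beta'$ such that, for $t\le1$ and $a\in(0,1]$, the norm $\E_<[Z^a_t(x,y)^r]^{1/r}$ is at most $C$ times the kernel $Z^1_t(x,y)$ with parameter $\beta'$. For $p\in(1,\pmax)$, $Z_t(x,y)/\rho(t,y-x)$ is bounded in $L^p$ for $t\le1$.
\item[(iii)] Let $Z(t,*):=\int Z_t(0,y)\,\dd y$. For $p\in[0,\pmax)$, the limits
\[
\gamma(p):=\lim_{t\to\infty}\tfrac1t\log\E[Z(t,*)^p]=\lim_{t\to\infty}\tfrac1t\log\E[Z_t(0,0)^p]
\]
exist and define a finite convex function.
\item[(iv)] (Strong intermittency.) If $\mu<\infty$, then $\gamma(p)<p\gamma(1)$ for $p\in(0,1)$ and $\gamma(p)>p\gamma(1)$ for $p\in(1,\pmax)$, where $\gamma(1)=\beta\mu$.
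\end{enumerate}
\end{thmA}

The field $Z_t(0,x)$ is a mild solution of \eqref{she} \cite[Theorem 2.5]{BCL}.

\subsection{Intermittency}
Chong and Kevei \cite{CK} proved intermittency of certain orders $p>1$, and Theorem~\ref{A}(iv) extends this to all orders. That statement compares $\gamma(p)/p$ with its value at $p=1$. It allows $\gamma$ to be linear near $0$, as happens for polymers on a tree at low temperature, or affine on some other interval. It says nothing when $\mu=\infty$. For comparison, with Gaussian white noise in $d=1$ one has the strictly convex function $\gamma(p)=\beta^4(p^3-p)/24$, $p>0$. The proof of this formula \cite{DT} uses exact solvability.

\subsection{Localization}
Let $P_t(\dd x):=Z_t(0,x)\,\dd x/Z(t,*)$, with $P_0=\delta_0$. Conjecture~1 of \cite{BCL} predicts that, uniformly in $t$, most of the mass of $P_t$ lies with high probability in a bounded number of balls of bounded radius. Remark~3.4 there asks whether one ball is enough when $d\ge2$.

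For discrete-time polymers with light-tailed weights, localization in several balls is known in the Ces\`aro sense \cite{BC,BS}. Localization in one region is the subject of the single copy condition of \cite{BC}. It has been established for some exactly solvable models in $d=1$ \cite{CN,DZ}.

\section{Main results}

In all statements, $d\ge1$ and $\beta>0$ are arbitrary, and $\lambda\neq0$ satisfies \eqref{small} and \eqref{large}.

\subsection{Lyapunov exponents}

\begin{theorem}[Strict convexity]\label{T1}
\leavevmode
\begin{enumerate}
\item[(i)] The function $\gamma$ is strictly convex on $[0,\pmax)$.
\item[(ii)] The limit $f:=\lim_{t\to\infty}\frac1t\E\log Z(t,*)$ exists and is finite. The function $p\mapsto\gamma(p)/p$ is strictly increasing on $(0,\pmax)$ and tends to $f$ as $p\downarrow0$.
\item[(iii)] For each $p\in(0,\pmax)$ there is $C$ such that
$C^{-1}e^{\gamma(p)t}\le\E[Z(t,*)^p]\le Ce^{\gamma(p)t}$ for all $t>0$.
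\end{enumerate}
\end{theorem}

Assumption \eqref{large} is no restriction here, since without it all positive moments of $Z(t,*)$ are infinite \cite[Section 2.3]{BCL}.

\subsection{Localization and fluctuations}

\begin{theorem}[One ball, at all times]\label{T2}
For every $\eps>0$ there is $R$ such that
\[
\inf_{t\ge0}\ \P\Big(\sup_{x\in\R^d}P_t\big(B(x,R)\big)\ge1-\eps\Big)\ge1-\eps .
\]
\end{theorem}

The proof goes through a conditional form of the next statement.

\begin{theorem}[Diverging fluctuations]\label{T3}
We have $\lim_{t\to\infty}\sup_{b>0}\P\big(Z(t,*)\in[b,2b]\big)=0$.
\end{theorem}

\begin{remark}
The solution also exists for noises that have only a logarithmic moment of order $d/2$. Theorem~\ref{T2} proves \cite[Conjecture 1]{BCL}, with one ball, for all noises satisfying \eqref{small} and \eqref{large}. We do not treat noises without any positive moment.
\end{remark}

\subsection{Methods and overview}
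Section~\ref{S3} collects tools, and Section~\ref{S4} treats moments of small order. The combination of concentration and coarse-graining in Section~\ref{S4} is in the spirit of \cite{AZ}.

In Section~\ref{S5} we show that a gain $v$ over the typical growth can be achieved locally, in time $O(\log v)$, with probability at least $v^{-\theta}$, for any $\theta>0$. The idea of playing such short bursts against the finite-volume criterion of \cite{CV} is due to Junk and Lacoin \cite{JL}, who use it on the lattice at the annealed growth rate. We need it at the quenched rate, where there is no martingale. Theorem~\ref{A}(iv) is an input to this step.

Section~\ref{S6} proves Theorem~\ref{T1}. Section~\ref{S7} proves localization in finitely many balls at all times, by shortening a time slab in the bulk. Section~\ref{S8} proves Theorems~\ref{T2} and~\ref{T3} by inserting pairs of atoms along the polymer path. Local modifications along an optimal path go back at least to \cite{vdBK}.

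\section{Preliminary tools}\label{S3}

\subsection{Notation and symmetries}
Fix $p_0\in(0,\frac12\wedge\pmax)$ and $r:=1+\frac1d$. Constants $c,C$ may depend on $d,\lambda,\beta$ and on exponents already fixed. In Lemma~\ref{avg} and Section~\ref{S4} they do not depend on $\theta$.

The \emph{cells} are the cubes $\cC_j=j+[0,1)^d$, $j\in\mathbb Z^d$. Let $\cP$ be the set of probability measures on $\cC_0$, and let $\m\in\cP$ be Lebesgue measure. For a finite measure $\pi$, let $\|\pi\|_q$ be the $\ell^q$ (quasi-)norm of $(\pi(\cC_j))_j$, and write $|\pi|=\|\pi\|_1$. For a kernel $K\geq0$, let $\pi K$ be the measure with density $\int\pi(\dd x)K(x,\cdot)$, and let $\langle\alpha,K\rangle=\int K\,\dd\alpha$.

We take the jointly measurable version $Z=\liminf_nZ^{1/n}$ and set $\tZ_{s,t}(x,y)=Z_{s,t}(x,y)/\rho(t-s,y-x)$. The following properties are read off from \eqref{chain} and pass to the limit by Theorem~\ref{A}(i).
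\begin{itemize}
\item Kernels of disjoint time intervals are independent, their laws are translation invariant, and $Z_{s,t}(x,y)=\int Z_{s,\tau}(x,w)Z_{\tau,t}(w,y)\,\dd w$.
\item Adding an atom $(\tau,w,z)$ increases $Z_{s,t}(x,y)$ by $\beta zZ_{s,\tau}(x,w)Z_{\tau,t}(w,y)$.
\item Shears of space-time preserve the law of $\omega$. Hence the law of the field $\tZ_t(\cdot,\cdot)$ is invariant under \emph{separate} translations of its two arguments.
\end{itemize}
The identities hold almost surely for fixed arguments, which is enough by Fubini's theorem. As a random variable, $\tZ_t$ means $\tZ_t(0,0)$. By Jensen's inequality, for any probability measure $\alpha$ and any convex $g$,
\begin{equation}\label{jensen}
\E\,g(\langle\alpha,\tZ_t\rangle)\le\E\,g(\tZ_t).
\end{equation}
In the same way, $\E[\tZ_t^\theta]$ and $\E[Z(t,*)^\theta]$ are supermultiplicative in $t$ for $\theta\in(0,1]$ and submultiplicative for $\theta\notin(0,1)$. In particular,
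\begin{equation}\label{super}
\E[\tZ_t^\theta]\vee\E[Z(t,*)^\theta]\le e^{\gamma(\theta)t}\qquad\text{for }\theta\in(0,1],\ \theta<\pmax .
\end{equation}

\subsection{Moments over a unit time}

\begin{lemma}\label{unit}
We have $\E[\tZ_t^{-2}]\le C^{t+1}$ for all $t>0$, and $\E\|\tZ_1\|_{L^r(\cC_0^2)}^{p_0}<\infty$.
\end{lemma}

\begin{proof}
For the first bound we may assume $t\le1$, by submultiplicativity. We may also assume that $\lambda$ is carried by $(0,1)$, since atoms with $z\geq1$ only increase $Z$. Cut $[0,t]$ into $n$ equal slabs. Let $T_n$ be the Markov operator that keeps each slab with probability $\frac16$ and resamples it otherwise. Reverse hypercontractivity \cite{MOS} states that $\|T_ng\|_q\ge\|g\|_p$ for $g>0$ and $q<p<1$, provided that $\frac16\le\frac{1-p}{1-q}$. (It passes from finite to general product spaces by conditioning on finite partitions.) We take $p=\frac12$, $q=-2$, and $g=Z^a_t(0,0)/\rho(t,0)$ with parameter $6\beta$. As $\E g=1$ and $\E g^r\le C$, we have $\|g\|_{1/2}\ge c$.

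Expand $g$ in its absolutely convergent series of multiple integrals against the centered truncated noise \cite[Section 1.3]{BCL}. The operator $T_n$ multiplies the integrand at times $t_1<\dots<t_k$ by $6^{-N}$, where $N$ is the number of slabs met by these times. As $n\to\infty$, $T_ng$ therefore converges to $Z^a_t(0,0)/\rho(t,0)$ with parameter $\beta$. We conclude by Fatou's lemma in $n$ and then in $a$.

For the second bound, Theorem~\ref{A}(ii) and Jensen's inequality allow us to replace $Z_1$ by $Z^1_1$ with parameter $\beta'$. Let $b=\frac d2(1-\frac1r)<1$. For $t\le1$ we have $\|\rho(t,x-\cdot)\|_{L^r(\cC_0)}\le Ct^{-b}e^{-c|x|^2}$ and $\int\rho(t,x)^{p_0}\dd x\le C$. Apply Minkowski's inequality to \eqref{chain}, then the subadditivity of $x\mapsto x^{p_0}$, and take expectations. This gives the finite bound
\[
C+\sum_{k\ge1}C^k\int_{0<t_1<\dots<t_k<1}t_1^{-b}(1-t_k)^{-b}\,\dd t_1\cdots\dd t_k .\qedhere
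\]
\end{proof}

\subsection{Averaging and coarse-graining}
For $\theta\in(0,1]$ and a translation invariant random kernel $K$, set $[K]_\theta:=\sup_{\nu\in\cP}\E\|\nu K\|_\theta^\theta$. Splitting $\pi$ into cells and using subadditivity gives
\begin{equation}\label{cg}
\E\|\pi K\|_\theta^\theta\le[K]_\theta\,\|\pi\|_\theta^\theta ,
\end{equation}
which can be iterated along independent kernels.

\begin{lemma}\label{avg}
Let $\theta\in(0,1]$, let $\alpha$ be a probability measure on some $\cC_i\times\cC_j$, and let $\nu\in\cP$.
\begin{enumerate}
\item[(i)] If the law of $K$ is invariant under separate translations of its arguments, then $\E\langle\alpha,K\rangle^\theta\le4^d\,\E\langle\m\otimes\m,K\rangle^\theta$.
\item[(ii)] For $t\ge1$, $\E\langle\alpha,\tZ_t\rangle^\theta\le C\,\E[\tZ_{t+2}^\theta]$ and $[Z_t]_\theta\le C(t/\theta)^{d/2}\,\E[\tZ_{t+2}^\theta]$.
\item[(iii)] If $\psi\ge0$ is a stationary field independent of $Z_1$, then $\E\langle\nu,\psi\rangle^\theta\le C\,\E\langle\delta_0Z_1,\psi\rangle^\theta$. In particular, $\E|\nu Z_t|^\theta\le C\,\E[Z(t+1,*)^\theta]$ for $t\geq0$.
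\end{enumerate}
\end{lemma}

\begin{proof}
Average $\alpha$ over translations by $\cC_0^2$. By concavity this can only increase $\E\langle\alpha,K\rangle^\theta$. The averaged measure is dominated by Lebesgue measure on $4^d$ pairs of cells, so (i) follows by subadditivity. Next,
\[
\tZ_{t+2}\ge c\iint_{\cC_0^2}\tZ_{0,1}(0,x)\,\tZ_{1,t+1}(x,y)\,\tZ_{t+1,t+2}(y,0)\,\dd x\,\dd y .
\]
Apply Jensen's inequality given the middle factor, and note that $\E[\tZ_1^\theta]\ge c$ by Lemma~\ref{unit}. With (i), this yields the first bound in (ii). The second follows because $\rho(t,y-x)\le Ce^{-|i-j|^2/4t}$ on $\cC_i\times\cC_j$. Part (iii) is proved by the same two steps in one variable.
\end{proof}

\subsection{Local kernels}
Define $Z^{[R]}_{s,t}(x,y)$ like $Z_{s,t}(x,y)$, but with $\rho$ replaced by the kernel of Brownian motion killed on leaving $x+(-R,R)^d$. The approximations are reverse martingales under $\E_<$, dominated by $Z^a$, so they converge in the sense of Theorem~\ref{A}(i). The limit depends only on the noise in that box. It increases to $Z$ as $R\to\infty$, since its $\E_<$-mean increases to that of $Z$.

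\begin{lemma}\label{local}
For $\nu\in\cP$ and $s\ge1$, we have $\E|\nu(Z_s-Z^{[R]}_s)|^{p_0}\le Ce^{Cs-cR^2/s}$.
\end{lemma}

\begin{proof}
Applying $\E_<$ to $|\nu(Z_s-Z_s^{[R]})|$ leaves a sum over chains of $k\geq0$ atoms with $z_i\ge1$. Each term carries the probability that Brownian motion pinned at the chain leaves the box. If all $|x_i-x|_\infty\le R/2$, this probability is at most $C(k+1)e^{-R^2/8s}$. Otherwise $\sum_i|x_i-x_{i-1}|^2/(t_i-t_{i-1})\ge R^2/4s$. In both cases the term is at most
\[
C^{k+1}e^{-R^2/16s}\prod_{i=1}^kz_i\,\rho\big(2(t_i-t_{i-1}),x_i-x_{i-1}\big),
\]
integrated against $\nu(\dd x_0)$. We have $\int(\nu'*\rho(2t,\cdot))^{p_0}\le C(1+t)^{d/2}\le Ce^{dt/2}$ for all $\nu'\in\cP$. So subadditivity bounds the $p_0$th moment by $Ce^{-cR^2/s}e^{ds/2}\sum_k(Cs)^k/k!$.
\end{proof}

\subsection{Inserting a pair of atoms}\label{pairs}
Two close atoms act like one large atom. Fix $z_0$ with $\lambda([z_0,2z_0])>0$. For large $M$, let $h=M^{-2/d}\leq\frac18$. A \emph{pair at} $(k,j)\in\mathbb N\times\mathbb Z^d$ is a set $\bv=\{(s_i,y_i,z_i)\}_{i=1,2}$ with
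\[
s_1\in k+[\tfrac14,\tfrac12],\quad y_1\in\cC_j,\quad s_2-s_1\in[h,2h],\quad y_2-y_1\in[0,\sqrt h]^d,\quad z_1,z_2\in[z_0,2z_0].
\]
Let $\mathsf q=\mathsf q(M)$ be the total intensity of these pairs. Let $\mathsf P=\mathsf P_{k,j}$ be the normalized intensity, with expectation $\mathsf E$. Mecke's formula \cite[Theorem 4.4]{LP} reads
\begin{equation}\label{mecke}
\E\sum_{\bv\subset\omega}F(\omega\setminus\bv,\bv)=\mathsf q\,\E\,\mathsf E\,F(\omega,\bv).
\end{equation}
In particular, the law of $\omega\cup\bv$ is absolutely continuous with respect to $\P$. We indicate the environment by a superscript.

\begin{lemma}\label{pair}
With constants that do not depend on $M$:
\begin{enumerate}
\item[(i)] $\mathsf E\,Z^{\omega\cup\bv}_{k,k+1}(x,y)\le C_0M\,Z^\omega_{k,k+1}(x,y)$ for all $x,y$.
\item[(ii)] $\E\,\mathsf E\big[(Z^{\omega\cup\bv}_{k,k+1}(x,y)/M)^{-2}\big]\le C(D)$ if $x\in\cC_j$ and $|y-x|\le D$.
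\item[(iii)] The probability that $\omega\cup\bv$ contains a second pair at $(k,j)$ is at most $Ch^{1+d/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the formula for adding an atom twice. The density of $(y_1,y_2)$ and those of its marginals are at most $M$, so (i) follows from the semigroup property. For (ii), keep only the term that uses both atoms. It is at least $c(D)M$ times a product of three independent variables of the form $\tZ_s$, $s\le1$, and Lemma~\ref{unit} applies. Part (iii) is a first moment bound.
\end{proof}

\section{Moments of small order}\label{S4}

Let $\phi(t)=\E\log\tZ_t$ and $\Phi(t)=\E\log Z(t,*)$. The function $\phi$ is superadditive by Jensen's inequality, and $\phi(t)\ge-C(t+1)$ by Lemma~\ref{unit}. From now on we define $f:=\lim\phi(t)/t=\sup\phi(t)/t$. By \eqref{super}, $f$ is finite and $\gamma(\theta)\ge\theta f$. We set
\[
W_{s,t}:=e^{-f(t-s)}Z_{s,t},
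\]
and define $W^{[R]}$ and $W(t,*)$ in the same way.

\begin{lemma}\label{rate}
We have $\gamma(\theta)\le\theta f+C\theta^{3/2}$ for $\theta\le p_0$, and
\[
ft-C(1+t)^{3/4}\le\phi(t)\le\Phi(t)\le ft\qquad\text{for } t>0 .
\]
\end{lemma}

\begin{proof}
Let $n$ be a large integer and $\theta=n^{-1/2}$. Decompose $\tZ_n$ according to the positions at times $1,\dots,n-1$. Let $\widehat Z$ be the part where they all lie in $[-n^2,n^2)^d$. By Lemma~\ref{avg}(ii), applied slab after slab, a sequence of cells $(j_k)$ contributes a term whose $p_0$th moment is at most $C^n\exp(-c\sum_k|j_k-j_{k-1}|^2)$. Hence $\E(\tZ_n-\widehat Z)^{p_0}\le C^ne^{-cn^3}$, and so $\E(\tZ_n-\widehat Z)^\theta\le e^{\theta\phi(n)}$.

Given the noise outside $[k-1,k]$, $\widehat Z$ is a constant multiple of $e^Y:=\langle\alpha,\tZ_{k-1,k}\rangle$, where $\alpha$ is a probability measure that charges at most $Cn^{4d}$ pairs of cells. By \eqref{jensen} and Lemmas~\ref{unit} and~\ref{avg}, the conditional expectation of $e^{p_0|Y|}$ is at most $Cn^{4d}$. That of $e^{|Y|/(C\log n)}$ is thus at most $2$. The martingale increments $D_k=\E[Y|\cF_k]-\E[Y|\cF_{k-1}]$ of $\log\widehat Z$ therefore satisfy $\E[e^{\theta D_k}|\cF_{k-1}]\le e^{C\theta^2\log^2n}$. It follows that $\E[\tZ_n^\theta]\le\exp(\theta\phi(n)+C\log^2n)$. By \eqref{cg} and Lemma~\ref{avg}(ii),
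\[
(n-2)\theta f\le(n-2)\gamma(\theta)\le\log[Z_{n-2}]_\theta\le\theta\phi(n)+C\log^2n\le\theta fn+C\log^2n .
\]
This gives the bounds on $\gamma(n^{-1/2})$ and $\phi(n)$. They extend to all arguments because $\gamma(\theta)/\theta$ is non-decreasing and $\phi$ is superadditive. Finally, $\phi(t)\le\Phi(t)\le t\gamma(\theta)/\theta$ for all small $\theta$, by \eqref{jensen} and \eqref{super}.
\end{proof}

Next we control typical pieces of the polymer path. Fix a probability measure $\nu$ and a time $t$. Given $\omega$, let $X$ be the path whose positions at times $0=t_0<\dots<t_n=t$ have law
\[
|\nu Z_t|^{-1}\,\nu(\dd x_0)\prod_{i=1}^nZ_{t_{i-1},t_i}(x_{i-1},x_i)\,\dd x_i .
\]
Only integer times and $t$ will be needed. Let $\P^*$ be the joint law of $(\omega,X)$. For integers $k,L$ set
\[
H_{k,L}:=\frac{|X_{k+L}-X_k|^2}{4L}+(r-1)\log_+\big(e^{-fL}\tZ_{k,k+L}(X_k,X_{k+L})\big),\qquad\theta_L:=\frac{p_0}{2\sqrt L}.
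\]

\begin{lemma}\label{typical}
For $L=1$ or $L\ge3$, and for $t\ge L$,
\[
\sum_{0\le k\le t-L}\E^*H_{k,L}\le CtL^{3/4}+L\log\|\nu\|_{\theta_L}.
\]
\end{lemma}

\begin{proof}
Write $\theta=\theta_L$, so that $r\theta\le p_0$. We claim that
\begin{equation}\label{Lr}
\E\|\tZ_L\|^{r\theta}_{L^r(\cC_0^2)}\le CL^Ce^{\gamma(r\theta)L}.
\end{equation}
For $L=1$ this is Lemma~\ref{unit}. For $L\ge3$, Minkowski's inequality gives
\[
\|Z_L\|_{L^r(\cC_0^2)}\le\iint g(x)Z_{1,L-1}(x,y)g'(y)\,\dd x\,\dd y,
\]
with $g(x)=\|Z_{0,1}(\cdot,x)\|_{L^r(\cC_0)}$ and $g'(y)=\|Z_{L-1,L}(y,\cdot)\|_{L^r(\cC_0)}$. By H\"older's inequality, shear invariance and Lemma~\ref{unit}, $\E(\int_{\cC_j}g)^{r\theta}\le Ce^{-c\theta|j|^2}$, and likewise for $g'$. Splitting into cells and applying Lemma~\ref{avg}(ii) to the middle factor proves \eqref{Lr}.

Let $K(x,y)$ be $Z_L(x,y)e^{H_{0,L}}$, evaluated at $(X_0,X_L)=(x,y)$. Then
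\[
K(x,y)\le e^{-|y-x|^2/4L}\big(\tZ_L(x,y)+e^{-(r-1)fL}\tZ_L(x,y)^r\big).
\]
Lemmas~\ref{avg} and~\ref{rate} and \eqref{Lr} give $[K]_\theta\le\exp(\theta(fL+CL^{3/4}))$. Now restrict $k$ to one residue class modulo $L$, and replace $Z$ by $K$ on the corresponding blocks. Use \eqref{cg} for these blocks, and Lemma~\ref{avg}(ii) and (iii) for the two leftover pieces. The $\theta$th moment of the resulting partition function is at most $\|\nu\|_\theta^\theta\exp(\theta(ft+CtL^{-1/4}))$. Two applications of Jensen's inequality yield
\[
\E\log|\nu Z_t|+\sum_k\E^*H_{k,L}\le\log\|\nu\|_\theta+ft+CtL^{-1/4}.
\]
The first term is at least $\phi(t)\ge ft-CtL^{-1/4}$. Sum over the $L$ classes.
\end{proof}

\section{Short bursts above the quenched growth}\label{S5}

Call $\theta\in(0,1)$ \emph{attainable} if there are integers $\ell,R$, a number $u>1$, and a kernel $K\le W_\ell$ that depends only on the noise in $(0,\ell)\times[-R,R]^d$, such that
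\[
\P\big(\langle\nu\otimes\nu',K\rangle\ge u\big)\ge u^{-\theta}
\]
for all $\nu\in\cP$, all $|j|_\infty\le1$ and all probability measures $\nu'$ on $\cC_j$.

This property can be chained along a path of neighboring cells. At each intermediate step we take $\nu'$ to be Lebesgue measure, and we restart from the normalized mass that has reached the cell. We obtain the following, for $n\ge1$, $|j|_\infty\le n$, $\nu\in\cP$ and any probability measure $\nu'$ on $\cC_j$:
\begin{equation}\label{burst}
\langle\nu\otimes\nu',W_{n\ell}\rangle\ge u^n\quad\text{on an event of probability at least }u^{-n\theta}.
\end{equation}
We call this event an \emph{$n$-burst}. It depends only on the noise in $(0,n\ell)\times\{|x|_\infty\le R+|j|_\infty\}$. When no target is specified, $j=0$ and $\nu'=\m$.

\begin{lemma}\label{attain}
If $0<\theta<\theta'<1$ and $\E[W(n,*)^\theta]\in(1,\infty]$ for some integer $n$, then $\theta'$ is attainable.
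\end{lemma}

\begin{proof}
By shear invariance and the convergence $W_1^{[R]}\uparrow W_1>0$, there are $R_0$ and $c_0\le1$ such that $\P(W_1^{[R_0]}(x,y)<2c_0)\le\frac18$ whenever $|x-y|_\infty\le2$. By Markov's inequality, for any probability measure $\alpha$ on such $(x,y)$,
\begin{equation}\label{buffer}
\P\big(\langle\alpha,W_1^{[R_0]}\rangle\ge c_0\big)\ge\tfrac34 .
\end{equation}
Let $Y_m=\langle\m\otimes\m,W_m\rangle$. Jensen's inequality and shear invariance give $\E[W(m,*)^\theta]\le\E|\m W_m|^\theta\le Cm^d\,\E[Y_m^\theta]$. By supermultiplicativity, $\sup_m\E[Y_m^\theta]=\infty$. Since $\theta'>\theta$, we can find $m$ and $v\geq1$ with $v^{\theta'}\P(Y_m>v)>2c_0^{-2}$. This remains true with $W_m^{[R_1]}$ in place of $W_m$ if $R_1$ is large.

Let $K$ be the product of $W^{[R_0]}_{0,1}$, $W^{[R_1]}_{1,m+1}$ and $W^{[R_0]}_{m+1,m+2}$, with both intermediate points restricted to $\cC_0$. Let $u=c_0^2v>1$. Conditioning on the middle factor and using \eqref{buffer} twice, we get
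\[
\P(\langle\nu\otimes\nu',K\rangle\ge u)\ge c_0^{-2}v^{-\theta'}\ge u^{-\theta'}.\qedhere
\]
\end{proof}

\begin{proposition}\label{zero}
Every $\theta\in(0,1)$ is attainable. Moreover, $\gamma(p)/p$ is strictly increasing on $(0,\pmax)$.
\end{proposition}

\begin{proof}
By H\"older's inequality and Fatou's lemma, the set of $\theta'\in[0,1]$ such that $\E[W(n,*)^{\theta'}]\le1$ for all integers $n$ is an interval $[0,\theta]$. We have $\theta<1$. Indeed, $\E W(1,*)=e^{\beta\mu-f}$, which is infinite if $\mu=\infty$ and exceeds $1$ otherwise, by Theorem~\ref{A}(iv).

It suffices to show that $\theta=0$. The first claim then follows from Lemma~\ref{attain}, and \eqref{super} gives $\gamma(p)>pf$ for small $p$. If $\gamma(p)/p$ took the same value twice, convexity would make $\gamma$ linear near $0$, with slope $f$ by Lemma~\ref{rate}. So the second claim follows as well. Assume, for a contradiction, that $\theta>0$.

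\smallskip\noindent\emph{Step 1. A maximal inequality.} We claim that for $\nu\in\cP$ and $v>0$,
\begin{equation}\label{maximal}
\P\Big(\sup_{n\in\mathbb N}|\nu W_n|\ge v\Big)\le Cv^{-\theta}.
\end{equation}
Let $G_m(x)=\sum_{n=0}^m|\delta_xW_n|$ and $g_m=\E[G_m(0)^\theta]$. The sequence $g_m$ is non-decreasing and $1\le g_m\le m+1$. Let $\tau$ be the first integer with $|\nu W_\tau|\ge v/2$. Restart at time $\tau$ and apply Jensen's inequality, and then Lemma~\ref{avg}(iii). This gives
\[
(v/2)^\theta\,\P(\tau\le N)\,g_m\le\E\langle\nu,G_{N+m}\rangle^\theta\le Cg_{N+m+1}.
\]
As $g_m$ grows subexponentially, $\liminf_mg_{N+m+1}/g_m=1$. Letting $N\to\infty$ proves \eqref{maximal}.

\smallskip\noindent\emph{Step 2. Counting heavy cells.} Choose $0<\theta_-<\theta<\theta_+<1$ with $(d+1)(1-\theta_-/\theta_+)<1$. By Lemma~\ref{attain}, $\theta_+$ is attainable, with parameters $(\ell,R,u)$. For a large integer $T$ let
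\[
\Lambda=\{(n,j):1\le n\le T,\ |j|_\infty\le T\},\qquad V=\#\Lambda,\qquad N_b=\#\{(n,j)\in\Lambda:\nu W_n(\cC_j)\ge b\}.
\]
Let $k$ be the least integer with $u^{k\theta_+}\ge V$. Split $\Lambda$ into at most $C\log T$ classes, according to $n$ modulo $k\ell$ and $j$ modulo $2R+1$. Go through one class in lexicographic order. At each $(n,j)$ counted by $N_b$, attempt a $k$-burst from the normalized restriction of $\nu W_n$ to $\cC_j$.

These attempts use disjoint space-time regions. Given $\cF_n$ and the earlier attempts, each succeeds with probability at least $c/V$. Let $\mathcal S$ be the event that some attempt succeeds. The mean number of attempts up to and including the first success is at most $CV\P(\mathcal S)$. The mean number of later attempts is at most $V\P(\mathcal S)$. By \eqref{maximal}, $\P(\mathcal S)\le C(bu^k)^{-\theta}$. Therefore
\[
\E N_b\le C(\log T)\,V^{1-\theta/\theta_+}b^{-\theta}.
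\]
Use this for $b\ge V^{-1/\theta_+}$, and use $N_b\le V$ for smaller $b$. Uniformly in $\nu\in\cP$,
\begin{equation}\label{count}
\sum_{(n,j)\in\Lambda}\E[\nu W_n(\cC_j)^{\theta_-}]=\int_0^\infty\theta_-b^{\theta_--1}\,\E N_b\,\dd b\le C(\log T)V^{1-\theta_-/\theta_+}=o(T).
\end{equation}

\smallskip\noindent\emph{Step 3. Conclusion.} By Lemma~\ref{avg}(iii), $a_n:=\sup_{\nu\in\cP}\E|\nu W_n|^{\theta_-}$ is bounded. Lemma~\ref{avg}(i) then gives $\E[\nu W_n(\cC_j)^{\theta_-}]\le Cn^{d/2}e^{-c|j|^2/n}$. So the cells with $|j|_\infty>T$ would add only $o(1)$ to \eqref{count}. Hence, for $T$ large, each $\nu\in\cP$ has some $n\in\{1,\dots,T\}$ with $\E\|\nu W_n\|_{\theta_-}^{\theta_-}\le\frac12$.

Splitting into cells at that time, we get $a_m\le\frac12\max_{m-T\le i<m}a_i$ for $m\ge T$. Thus $a_m$ decays exponentially. This contradicts $a_m\ge\exp(\theta_-(\phi(m)-fm))=e^{-o(m)}$.
\end{proof}

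Lemma~\ref{rate} and Proposition~\ref{zero} prove Theorem~\ref{T1}(ii).

\section{Sharp moment bounds and proof of Theorem~\ref{T1}}\label{S6}

\subsection{The moments are carried by one cell}

\begin{proposition}\label{sharp}
For $p\in(0,\pmax)$ there are $c,C>0$ such that, for all $\nu\in\cP$ and all integers $n\ge0$,
\[
ce^{\gamma(p)n}\le\E\|\nu Z_n\|_\infty^p\le\E\|\nu Z_n\|_{p\wedge1}^p\le Ce^{\gamma(p)n}.
\]
\end{proposition}

\begin{proof}
Let $V_n(\nu)\le B_n(\nu)\le U_n(\nu)$ denote $e^{-\gamma(p)n}\,\E\|\nu Z_n\|_q^p$ for $q=\infty$, $q=p\vee1$ and $q=p\wedge1$, respectively. They are finite by Lemma~\ref{avg} and Theorem~\ref{A}(ii).

\smallskip\noindent\emph{Step 1. Soft bounds.} The sequence $\sup_\nu U_n(\nu)$ is submultiplicative, by \eqref{cg} if $p\le1$ and by Jensen's inequality if $p>1$. The sequence $\underline B_n:=\inf_\nu B_n(\nu)$ is supermultiplicative, by Jensen's inequality if $p\le1$ and by superadditivity of $x^p$ if $p>1$. By the definition of $\gamma(p)$,
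\begin{equation}\label{soft}
\underline B_n\le1\le\sup_\nu U_n(\nu).
\end{equation}
We also have, for $n\ge1$,
\begin{equation}\label{compare}
\sup_\nu B_n(\nu)\le C\underline B_{n+1}\ \text{ if }p\le1,\qquad\sup_\nu B_n(\nu)\le C\underline B_{n-1}\ \text{ if }p>1 .
\end{equation}
The first bound follows from Lemma~\ref{avg}(iii) and Jensen's inequality. For the second, let $N(\pi)=(\E\|\pi Z_{n-1}\|_p^p)^{1/p}$. This functional is monotone and sublinear, and translations change it by a factor at most $2^d$. Averaging over translations by $[-1,1]^d$ gives $N(\m)\le4^dN(\nu')$ for all $\nu'\in\cP$. Minkowski's inequality in the first slab, given the later noise, yields $(\E\|\nu Z_n\|_p^p)^{1/p}\le CN(\nu*\rho(1,\cdot))\le CN(\m)$. This proves \eqref{compare}.

\smallskip\noindent\emph{Step 2. Distant cells are rarely both heavy.} For $q\in(0,\pmax)$, $\eps>0$, $s\ge1$ and any finite measure $\pi$,
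\begin{equation}\label{gauss}
\E[\pi Z_s(\cC_j)^q]\le C_\eps e^{(\gamma(q)+\eps)s}\sum_ie^{-c|i-j|^2/s}\pi(\cC_i)^q .
\end{equation}
For $q\le1$ this follows from subadditivity and Lemma~\ref{avg}(ii). For $q>1$ it follows from the inequalities of Minkowski and H\"older and Theorem~\ref{A}(iii).

For $\nu'\in\cP$, interpolation between Lemma~\ref{local} and \eqref{gauss}, taken with some $q>p$, gives
$\E[\nu'(Z_s-Z_s^{[R]})(\cC_j)^p]\le Ce^{Cs-cR^2/s-c|j|^2/s}$.
Summing over cells in the same way as for \eqref{gauss},
\begin{equation}\label{rem}
\E\|\pi(Z_s-Z_s^{[R]})\|_p^p\le Ce^{Cs-cR^2/s}\|\pi\|_p^p .
\end{equation}

Let $n\geq1$, and let $w\in\mathbb Z^d$ with $|w|_\infty\ge10$. Set $R=|w|_\infty/5$, $s=n\wedge\lfloor\sqrt{|w|}\rfloor$, $\pi=\nu Z_{n-s}$ and $Y_j=\pi Z^{[R]}_{n-s,n}(\cC_j)$. If $s=n$, then $Y_jY_{j+w}=0$. In any case $Y_j$ and $Y_{j+w}$ are independent given $\pi$. By Proposition~\ref{zero}, $2\gamma(p/2)<\gamma(p)$. So \eqref{gauss} with $q=p/2$ and small $\eps$ gives
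\[
\sum_j\E\big[(Y_jY_{j+w})^{p/2}\,\big|\,\pi\big]\le Ce^{(\gamma(p)-c)s}\|\pi\|_p^p .
\]
The terms that involve $Z-Z^{[R]}$ are bounded by the Cauchy--Schwarz inequality, \eqref{gauss} and \eqref{rem}, where $R^2/s\ge c|w|^{3/2}$. Altogether,
\begin{equation}\label{two}
e^{-\gamma(p)n}\sum_j\E\Big[\big(\nu Z_n(\cC_j)\,\nu Z_n(\cC_{j+w})\big)^{p/2}\Big]\le Ce^{-c\sqrt{|w|}}\max_{m\le n}U_m(\nu).
\end{equation}

\smallskip\noindent\emph{Step 3. Conclusion.} Let $\cC_j$ be a heaviest cell of a finite measure $\pi$. Since $p<3$, H\"older's inequality gives
\[
\|\pi\|^p_{p\wedge1}\le C\sum_w(1+|w|)^{2d+2}\big(\pi(\cC_j)\,\pi(\cC_{j+w})\big)^{p/2}.
\]
Use \eqref{two} for large $|w|$, and bound the other terms by multiples of $\|\pi\|_\infty^p$. For every $\eta>0$ we obtain
\begin{equation}\label{rec}
U_n(\nu)\le C_\eta V_n(\nu)+\eta\max_{m\le n}U_m(\nu).
\end{equation}
By \eqref{soft} and \eqref{compare}, $V_n\le B_n\le C$. So \eqref{rec} with $\eta=\frac12$ gives $U_n\le C$. Next, \eqref{soft} and \eqref{rec} with small $\eta$ give $\sup_\nu V_n(\nu)\ge c$. Hence $U_n(\nu)\ge\underline B_n\ge c$ for all $n$ and $\nu$, by \eqref{compare}. A last use of \eqref{rec} gives $V_n(\nu)\ge c$.
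\end{proof}

This proves Theorem~\ref{T1}(iii) at integer times. Sub- or supermultiplicativity, with Theorem~\ref{A}(ii) and Lemma~\ref{unit}, extends it to all times. We also obtain, for every finite measure $\pi$ and every integer $m\ge0$,
\begin{equation}\label{h}
c\|\pi\|_\infty^p\le h_{p,m}(\pi):=e^{-\gamma(p)m}\,\E|\pi Z_m|^p\le C\|\pi\|_{p\wedge1}^p .
\end{equation}

\subsection{Proof of strict convexity}
Suppose that $\gamma$ is affine on an open subinterval of $(0,\pmax)$, and take $p<q$ in it. Let $\Lambda_n(p)=\log\E[Z(n,*)^p]$, and let $Q_p$ have density $e^{-\Lambda_n(p)}Z(n,*)^p$ with respect to $\P$. By convexity $\Lambda_n'(p)/n\to\gamma'(p)$. The relative entropy therefore satisfies
\begin{equation}\label{ent}
\mathrm{Ent}(Q_p\,|\,Q_q)=\Lambda_n(q)-\Lambda_n(p)-(q-p)\Lambda_n'(p)=o(n).
\end{equation}
We show that it is in fact at least $cn$.

For $k<n$, let $\pi_k=\delta_0Z_k$ and $\mathcal A_k=\{\|\pi_k\|_{p\wedge1}\le A\|\pi_k\|_\infty\}$. By \eqref{h} and Proposition~\ref{sharp}, if $A$ is a large constant,
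\[
Q_p(\mathcal A_k)\ge ce^{-\gamma(p)k}\,\E\big[\|\pi_k\|_\infty^p\ind_{\mathcal A_k}\big]\ge c\,(c-CA^{-p})\ge c'>0 .
\]
Given $\cF_k$, the law of the noise in $[k,k+1]$ under $Q_p$ has density
\[
D_p=e^{-\gamma(p)}\,h_{p,n-k-1}(\pi_{k+1})\big/h_{p,n-k}(\pi_k),
\]
and likewise for $q$. Work on $\mathcal A_k$, and divide $\pi_k$ and $\pi_{k+1}$ by $\|\pi_k\|_\infty$. By \eqref{h},
\[
D_q\ge c\|\pi_{k+1}\|_\infty^q,\qquad c\|\pi_{k+1}\|_\infty^p\le D_p\le C\|\pi_{k+1}\|_{p\wedge1}^p .
\]

Insert a random pair at $(k,j)$, where $\cC_j$ is a heaviest cell of $\pi_k$. Use Lemma~\ref{pair}(i) and (ii), \eqref{cg}, and the inequalities of Jensen and Markov. They show that, for constants independent of $M$, the event
\[
\mathcal G=\big\{\|\pi_{k+1}\|_\infty\ge cM,\ \|\pi_{k+1}\|_{p\wedge1}\le CM\big\}
\]
holds for $\omega\cup\bv$ with conditional probability at least $\frac12$. Fix $M$ so large that $D_q\ge4D_p\ge4$ on $\mathcal G$. The law of $\omega\cup\bv$ is a translate of one fixed law that is absolutely continuous with respect to $\P$. Hence $\P(\mathcal G\,|\,\cF_k)\ge c(M)>0$.

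On $\mathcal A_k$, the conditional relative entropy of this slab is thus at least
\[
\E\big[(\sqrt{D_p}-\sqrt{D_q})^2\,\big|\,\cF_k\big]\ge c(M).
\]
The chain rule gives $\mathrm{Ent}(Q_p\,|\,Q_q)\ge c'c(M)n$, which contradicts \eqref{ent}. This completes the proof of Theorem~\ref{T1}.\qed

\section{Localization in finitely many balls}\label{S7}

Superadditivity controls the increments of $\Phi$ from above only on average. The next lemma controls them at every time.

\begin{lemma}\label{incr}
For all $T\ge0$ and all integers $s\ge2$, we have $\E\log_+|P_TW_{T,T+s}|\le Cs^{3/4}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{delete}
\E\log|P_TW_{T,T+s}|=\Phi(T+s)-\Phi(T)-fs\le Cs^{3/4}.
\end{equation}
For $T\le3s$ this follows from Lemma~\ref{rate}. Otherwise, apply Lemma~\ref{typical} with $\nu=\delta_0$, $t=T+s$ and $L=2s$. It provides a deterministic $k$ with $\E^*H_{k,L}\le Cs^{3/4}$. In $Z(t,*)$, replace $Z_{k,k+L}$ by an independent copy $Z'_s$ of $Z_s$. The result has the law of $Z(T,*)$. Its ratio to $Z(t,*)$ is the polymer average of $(Z'_s/Z_{k,k+L})(X_k,X_{k+L})$. Since $\rho(s,x)/\rho(L,x)\ge e^{-|x|^2/2s}$, Jensen's inequality gives
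\[
\Phi(T)-\Phi(t)\ge\phi(s)-fL-C\,\E^*H_{k,L}\ge-fs-Cs^{3/4}.
\]
This is \eqref{delete}.

By \eqref{jensen}, the negative part of $\log|P_TW_{T,T+s}|$ has mean at most
\[
\E(fs-\log\tZ_s)_+=fs-\phi(s)+\E(\log\tZ_s-fs)_+\le Cs^{3/4}+\theta^{-1}\log\big(1+e^{(\gamma(\theta)-\theta f)s}\big)
\]
for any $\theta\le p_0$. Take $\theta=\theta_s$ and use Lemma~\ref{rate}.
\end{proof}

\begin{proposition}\label{tight}
For every $\theta\in(0,1)$, the family $(\|P_T\|_\theta)_{T\ge0}$ is tight.
\end{proposition}

\begin{proof}
Let $(\ell,R,u)$ be parameters for the attainable exponent $\theta'=\theta/5$. Let $n_k$ be the number of cells with $P_T(\cC_j)\ge u^{-k}$. Suppose that $n_k\ge(2R+1)^du^{2k\theta'}$. Given $\cF_T$, we can then attempt at least $u^{2k\theta'}$ independent $2k$-bursts from these cells. With probability at least $1-e^{-1}$ one of them succeeds, and then $|P_TW_{T,T+2k\ell}|\ge u^k$. By Lemma~\ref{incr},
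\[
\P\big(n_k\ge(2R+1)^du^{2k\theta'}\big)\le Ck^{-1/4}.
\]
Sum this over the powers of two $k\ge k_0$. Outside an event of probability $Ck_0^{-1/4}$, we have $n_k\le Cu^{4k\theta'}$ for all $k\ge k_0$. Since always $n_k\le u^k$, this gives $\|P_T\|_\theta^\theta\le\sum_{k\ge1}n_ku^{-(k-1)\theta}\le C(k_0)$.
\end{proof}

The mass of $P_T$ outside its $k$ heaviest cells is at most $k^{-(1-\theta)}\|P_T\|_\theta^\theta$. So Proposition~\ref{tight} already proves \cite[Conjecture 1]{BCL} under our assumptions.

\section{Anti-concentration and proof of Theorems~\ref{T2} and~\ref{T3}}\label{S8}

\subsection{Anti-concentration}

\begin{proposition}\label{anti}
For every $\eps>0$ there is $\theta\in(0,p_0]$ with the following property. For every $A$ and all large enough integers $t$,
\[
\sup_{b>0}\P\big(|\nu Z_t|\in[b,2b]\big)\le\eps\qquad\text{for all probability measures $\nu$ with }\|\nu\|_\theta\le A .
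\]
\end{proposition}

Since $Z(T,*)=Z(T-t,*)\,|P_{T-t}Z_{T-t,T}|$, Propositions~\ref{tight} and~\ref{anti} imply Theorem~\ref{T3}.

The idea is as follows. If $Z:=|\nu Z_t|$ were concentrated, the path would meet pairs of atoms much more often than their intensity suggests. It would then meet groups of $J$ pairs too often, by a factor exponential in $J$. Competition with bursts rules this out.

\begin{proof}
We prove the bound with $12\eps$ in place of $\eps$. We choose first a constant $K=K(\eps)$, then the size $M$ of Section~\ref{pairs}, then an integer $n$, and last $t$.

Given $K$ and $M$, take $\theta'\in(0,1)$ with $(KM)^{4\theta'}\le2$, and let $(\ell,R,u)$ be its parameters. Set $L=n\ell$ and $J=\lfloor n\log u/(2\log KM)\rfloor$. For large $n$,
\begin{equation}\label{param}
(KM)^J\le u^{n/2},\qquad u^{n\theta'}\le2^J,\qquad2^{-J}\le\eps .
\end{equation}
We assume $\|\nu\|_{\theta_L}\le A$. Only finitely many values of $M$, determined by $\eps$, will be used. The exponent $\theta$ is the smallest of the corresponding $\theta_L$.

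Let $j_k$ be the index of the cell of $X_k$, and let $\zeta_k^\omega=Z^\omega_{k,k+1}(X_k,X_{k+1})$. We use the following terms.
\begin{itemize}
\item Slab $k$ is \emph{regular} if, with $\mathsf P_{k,j_k}$-probability at least $\frac12$, $\bv$ is the only pair of $\omega\cup\bv$ at $(k,j_k)$ and $M/K\le\zeta_k^{\omega\cup\bv}/\zeta_k^\omega\le KM$.
\item Slab $k$ is \emph{boosted} if $\omega$ has exactly one pair $\bv$ at $(k,j_k)$, and $\zeta_k^\omega\le KM\zeta_k^{\omega\setminus\bv}$.
\item An integer $k\in[2J,t-L]$ is \emph{admissible} if
\[
\sum_{i=k-2J}^{k-1}|X_{i+1}-X_i|^2\le KJ,\qquad|j_{k+L}-j_k|_\infty\le n,\qquad W_{k,k+L}(X_k,X_{k+L})\le u^{n/2}.
\]
\item A \emph{label} $(k,S)$ consists of an integer $k$ and a set $S=\{k_1<\dots<k_J\}$ of integers in $[k-2J,k)$. It has \emph{level} $m$ if $k$ is admissible, the slabs $k_1,\dots,k_m$ are boosted, and the slabs $k_{m+1},\dots,k_J$ are regular.
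\end{itemize}
Let $N_m=N_m(\omega,X)$ be the number of labels of level $m$. For fixed $X$, changing the noise in one unit slab changes $N_m$ by at most $B:=(2J+L)4^J$.

\smallskip\noindent\emph{Step 1. Many labels have level $0$.} Apply Lemma~\ref{typical} with blocks of length one. It gives $D=D(\eps)$ such that, for large $t$, the mean fraction of slabs with $|X_{k+1}-X_k|>D$ or $\tZ_{k,k+1}(X_k,X_{k+1})>D$ is at most $\eps/2$.

Given $\omega$, the law of $(X_k,X_{k+1})$ has density $\tZ_{k,k+1}/\langle\alpha,\tZ_{k,k+1}\rangle$ with respect to a probability measure $\alpha$ that is independent of the slab. By the Cauchy--Schwarz inequality, \eqref{jensen} and Lemma~\ref{unit}, the probability that slab $k$ satisfies both bounds by $D$ but is not regular is at most
\[
CD\sup_{|x-y|\le D}\P\big(\text{a slab with fixed endpoints $x,y$ is not regular}\big)^{1/2}.
\]
By Lemma~\ref{pair}, we can choose $K$ and $M_0$ so that this is at most $\eps/2$ for all $M\ge M_0$. So the mean fraction of $k$ with fewer than $J$ regular slabs in $[k-2J,k)$ is at most $2\eps$.

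By Lemma~\ref{typical}, the first admissibility condition fails for a mean fraction at most $C/K$, which is below $\eps$ after enlarging $K$. If one of the other two fails, then $H_{k,L}\ge c(\ell,u)L$. By Lemma~\ref{typical} again, this concerns a mean fraction at most $\eps$, once $n$ and then $t$ are large. The boundary fraction $(2J+L)/t$ is also below $\eps$. Markov's inequality gives
\begin{equation}\label{N0}
\P^*(N_0<t/2)\le10\eps .
\end{equation}

\smallskip\noindent\emph{Step 2. Few labels have level $J$.} We claim that, for large $n$,
\begin{equation}\label{NJ}
\E^*N_J\le t\,(C_1\mathsf q)^J,
\end{equation}
where $C_1\ge1$ depends only on $K$ and $d$.

Fix $(k,S)$. For $e=(j,j')$ with $|j-j'|_\infty\le n$, set
\[
a_e=e^{fL}\,\nu Z_k(\cC_j)\int_{\cC_{j'}}|\delta_yZ_{k+L,t}|\,\dd y .
\]
The paths with $(j_k,j_{k+L})=e$ and $W_{k,k+L}(X_k,X_{k+L})\le u^{n/2}$ have total weight at most $u^{n/2}a_e$. Given $j_k$, admissibility leaves at most $C(K)^J$ choices for $(j_i)_{k-2J\le i<k}$. Fix $e$ and one such choice.

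Level $J$ then requires a pair at each of $J$ prescribed places. Removing these pairs does not increase $Z$, and it divides the weight of each path of level $J$ by at most $(KM)^J$. By \eqref{mecke} and \eqref{param}, the $\P^*$-probability that the path follows these cells and that $(k,S)$ has level $J$ is at most
\[
\mathsf q^J\,\E\big[1\wedge(u^na_e/Z)\big].
\]

Condition on the noise outside $[k,k+L]$. Let $\eta_e$ be the indicator of the $n$-burst \eqref{burst} between the two normalized measures that appear in $a_e$. Then $Z\ge u^n\sum_ea_e\eta_e$, and $\P(\eta_e=1)\ge2^{-J}$. The indices $e$ split into at most $C(R)n^{2d}\le2^J$ classes, within each of which the $\eta_e$ are independent. Fix a class, and let $\Sigma_e$ be the sum of $a_{e'}\eta_{e'}$ over its members $e'\neq e$. Summing over this class,
\[
\sum_e\E\Big[1\wedge\frac{u^na_e}{Z}\Big]\le\sum_e\E\frac{2a_e}{a_e+\Sigma_e}\le2^{J+1}\,\E\sum_e\frac{a_e\eta_e}{a_e+\Sigma_e}\le2^{J+1}.
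\]
Summing over the classes, the choices of cells and the at most $t4^J$ labels proves \eqref{NJ}.

\smallskip\noindent\emph{Step 3. Raising the level.} Let $\delta_M=(Mb)^{-1}\E[Z\ind_{\{Z\le8C_0Mb\}}]$. We claim that for $0\le m<J$,
\begin{equation}\label{transport}
\E^*\Big[\frac{\mathsf qN_m}{N_{m+1}+B}\,\ind_{\{Z\in[b,2b]\}}\Big]\le4K\delta_M .
\end{equation}
Write $Z=\int w^\omega(X)\,\dd X$, where $w^\omega=\prod_k\zeta_k^\omega$ and $\dd X=\nu(\dd X_0)\,\dd X_1\cdots\dd X_t$. With $0/0=0$,
\[
Mb\,\delta_M\ge\sum_{(k,S)}\int\E\Big[w^\omega(X)\,\ind_{\{Z\le8C_0Mb\}}\,\frac{\ind_{\{(k,S)\text{ has level }m+1\}}}{N_{m+1}}\Big]\dd X .
\]
At level $m+1$ there is exactly one pair at $(k_{m+1},j_{k_{m+1}})$. By \eqref{mecke}, the expectation equals $\mathsf q$ times the $\E\,\mathsf E$-mean of the same expression evaluated at $\omega\cup\bv$.

Restrict to those $\omega$ for which $Z\in[b,2b]$ and $(k,S)$ has level $m$. Slab $k_{m+1}$ is then regular, and $\mathsf P(Z^{\omega\cup\bv}>4C_0MZ^\omega)\le\frac14$ by Lemma~\ref{pair}(i). Hence, with $\mathsf P$-probability at least $\frac14$, the label has level $m+1$ in $\omega\cup\bv$, and
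\[
Z^{\omega\cup\bv}\le8C_0Mb,\qquad w^{\omega\cup\bv}\ge(M/K)\,w^\omega,\qquad N_{m+1}(\omega\cup\bv,X)\le N_{m+1}(\omega,X)+B .
\]
Summing over labels and using $1/b\ge1/Z$ gives \eqref{transport}.

\smallskip\noindent\emph{Step 4. Conclusion.} Consider the event $\{N_0\ge t/2,\ N_J\le t(2C_1\mathsf q)^J\}$. On it, for large $t$,
\[
\frac1J\sum_{m=0}^{J-1}\frac{\mathsf qN_m}{N_{m+1}+B}\ge\frac1{8C_1}.
\]
This is clear if one term is at least $J$. Otherwise $N_{m+1}+B\ge\mathsf qN_m/J$ for all $m$, so all $N_m\ge B$ when $t$ is large. The product of the terms is then at least $(\mathsf q/2)^JN_0/N_J\ge(8C_1)^{-J}$, and the inequality between the arithmetic and geometric means applies. With \eqref{N0}, \eqref{NJ} and \eqref{transport}, we get
\[
\P(Z\in[b,2b])\le11\eps+32C_1K\delta_M .
\]
The constants $K$ and $C_1$ do not depend on $M$, and $\sum_{i\ge0}\delta_{2^i}\le16C_0$. So among the first $\lceil512C_0C_1K/\eps\rceil$ powers of two above $M_0$, there is one for which the last term is at most $\eps$.
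\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
An anti-concentrated variable cannot be the sum of two independent and comparable parts.

\begin{lemma}\label{split}
Let $Y_1,Y_2\ge0$ be independent, with $\sup_{b>0}\P(Y_1+Y_2\in[b,2b])\le\delta$ for some $\delta\in(0,1]$. Then $\E[Y_1Y_2/(Y_1+Y_2)^2]\le C\delta^{1/3}$, where $0/0=0$.
\end{lemma}

\begin{proof}
Let $y_0$ be the least number with $\P(Y_1\le y_0)\ge\sqrt\delta/2$. For positive $y\ge y_0$, independence gives
\[
\tfrac12\sqrt\delta\ \P(Y_2\in[\delta y,y/\delta])\le\P(Y_1+Y_2\in[\delta y,2y/\delta])\le C\delta\log(2/\delta).
\]
Since $\P(Y_1<y_0)\le\sqrt\delta$, the ratio exceeds $\delta$ with probability at most $C\sqrt\delta\log(2/\delta)$.
\end{proof}

Fix $\eps>0$ and take $\theta$ from Proposition~\ref{anti}. By Proposition~\ref{tight}, choose $A$ with $\P(\|P_T\|_\theta>A)\le\eps$ for all $T$. Then fix $t$ as in Proposition~\ref{anti}. Let $\nu$ be a probability measure with $\|\nu\|_\theta\le A$, and let $Z=|\nu Z_t|$. Lemma~\ref{local}, summed over cells, and the bound $\E[Z^{-2}]\le C^{t+1}$ give an $R$, independent of $\nu$, such that
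\[
\E\big[|\nu(Z_t-Z^{[R]}_t)|/Z\big]\le\eps .
\]

Tile $\R^d$ by a uniformly shifted grid of cubes $Q$ of side $D$. Give the cubes independent fair colors $1$ and $2$. Let $\nu_Q$ be the restriction of $\nu$ to the points of $Q$ at sup-distance more than $R$ from $\partial Q$. Set $m_Q=|\nu_QZ_t^{[R]}|/Z$, and let $Y_i$ be the sum of $|\nu_QZ_t^{[R]}|$ over the cubes of color $i$. If $D$ is large, depending only on $R$ and $\eps$, then $\E[1-\sum_Qm_Q]\le2\eps$.

Given the colored grid, $Y_1$ and $Y_2$ are independent. By Proposition~\ref{anti}, they satisfy the hypothesis of Lemma~\ref{split} with
\[
\delta=1\wedge\big(2\eps+\P(Y_1+Y_2<Z/2\mid\text{grid})\big),
\]
and $\E\delta\le6\eps$. Averaging over the colors, we get
\[
\tfrac14\,\E\Big[\Big(\sum_Qm_Q\Big)^2-\sum_Qm_Q^2\Big]=\E\big[Y_1Y_2/Z^2\big]\le C\eps^{1/3}.
\]
Hence $\E\max_Qm_Q\ge\E\sum_Qm_Q^2\ge1-C\eps^{1/3}$, with an absolute constant $C$. The measure $\nu Z_t/Z$ gives mass at least $m_Q$ to $Q$. Taking $\nu=P_{T-t}$, we conclude that for all $T\ge t$,
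\[
\E\sup_xP_T\big(B(x,\sqrt d\,D)\big)\ge1-C\eps^{1/3}.
\]

It remains to treat $T<t$. The semigroup property, Jensen's inequality and Lemma~\ref{unit} give
\[
\E\big[\delta_0Z_T(\{|x|>R'\})^{p_0}\big]\le C_t\,\E\big[\delta_0Z_{t+1}(\{|x|>R'-1\})^{p_0}\big],
\]
and the right-hand side tends to $0$ as $R'\to\infty$. Also $\E[Z(T,*)^{-2}]\le C^{t+1}$. So $P_T(\{|x|>R'\})\to0$ in probability, uniformly in $T<t$. As $\eps$ was arbitrary, Theorem~\ref{T2} follows from Markov's inequality.\qed

\begin{thebibliography}{99}
\bibitem{AZ} K. S. Alexander and N. Zygouras, Subgaussian concentration and rates of convergence in directed polymers, \emph{Electron. J. Probab.} 18 (2013).
\bibitem{BS} Y. Bakhtin and D. Seo, Localization of directed polymers in continuous space, \emph{Electron. J. Probab.} 25 (2020).
\bibitem{BC} E. Bates and S. Chatterjee, The endpoint distribution of directed polymers, \emph{Ann. Probab.} 48 (2020).
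\bibitem{vdBK} J. van den Berg and H. Kesten, Inequalities for the time constant in first-passage percolation, \emph{Ann. Appl. Probab.} 3 (1993).
\bibitem{BCL} Q. Berger, C. Chong and H. Lacoin, The stochastic heat equation with multiplicative L\'evy noise: existence, moments, and intermittency, \emph{Comm. Math. Phys.} 402 (2023), 2215--2299. Statement numbers refer to the November 2021 version, arXiv:2111.07988.
\bibitem{BL} Q. Berger and H. Lacoin, The continuum directed polymer in L\'evy noise, \emph{J. \'Ec. polytech. Math.} 9 (2022).
\bibitem{CK} C. Chong and P. Kevei, Intermittency for the stochastic heat equation with L\'evy noise, \emph{Ann. Probab.} 47 (2019), 1911--1948.
\bibitem{CN} F. Comets and V.-L. Nguyen, Localization in log-gamma polymers with boundaries, \emph{Probab. Theory Related Fields} 166 (2016).
\bibitem{CV} F. Comets and V. Vargas, Majorizing multiplicative cascades for directed polymers in random media, \emph{ALEA} 2 (2006).
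\bibitem{DT} S. Das and L.-C. Tsai, Fractional moments of the stochastic heat equation, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).
\bibitem{DZ} S. Das and W. Zhu, Localization of the continuum directed random polymer, arXiv:2203.03607.
\bibitem{JL} S. Junk and H. Lacoin, Strong disorder and very strong disorder are equivalent for directed polymers, arXiv:2402.02562.
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.
\bibitem{MOS} E. Mossel, K. Oleszkiewicz and A. Sen, On reverse hypercontractivity, \emph{Geom. Funct. Anal.} 23 (2013).
\end{thebibliography}

\end{document}
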